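\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\br}{\mathbf R}
\newcommand{\ba}{\mathbf A}
\newcommand{\bu}{\mathbf U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title[Isotypical components]{On the isotypical components of irreducible representations of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An irreducible finite-dimensional representation of a quantum affine algebra $\bu_q(\hat\g)$ is usually reducible over the subalgebra $\bu_q(\g)$. The problem of finding its isotypical components goes back to \cite{Dr} and \cite{KR}, and it has been solved for some special families. For the Kirillov--Reshetikhin modules this was done by Chari \cite{C1} in the classical types, and the fermionic formula was later proved in general, \cite{N1}, \cite{H}, \cite{DK}. There are also answers for many minimal affinizations, \cite{Mo}, \cite{Na2}, and for certain prime modules, \cite{BK}. The character of an arbitrary irreducible module can be computed in most types by an algorithm of Kazhdan--Lusztig type, \cite{N2}, \cite{FQ}. But the algorithm gives each multiplicity as an alternating sum, from which one cannot see whether it vanishes. In this paper we find the isotypical components of \emph{every} irreducible module, for every simple Lie algebra $\g$, outside a boundary layer whose width has the best possible order of magnitude.

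To state the results, let $L(\pi)$ be the irreducible module with Drinfeld polynomials $\pi$ and let $\lambda\ne0$ be its highest weight. The highest weight $\mu$ of an isotypical component lies in the coset $\lambda+Q$ of the root lattice and in the polytope
\[
\cP(\lambda)=\Big\{x\ \text{dominant}:\ \lambda-x\in\sum_i\br_{\ge0}\,\alpha_i\Big\}.
\]
Let $k=k(\pi)$ be the length of the longest string in $\pi$. This is the largest $k$ such that, for some $i$ and $a$, the $i$th polynomial is divisible by
\[
(1-au)(1-aq_i^2u)\cdots(1-aq_i^{2k-2}u).
\]
We prove (Theorem \ref{main}) that there is a constant $C$, depending only on $\g$, with the following property: \emph{if $\mu\in\cP(\lambda)\cap(\lambda+Q)$ is at distance $r\ge Ck$ from the boundary of $\cP(\lambda)$, then the irreducible $\bu_q(\g)$-module with highest weight $\mu$ occurs in $L(\pi)$, with multiplicity at least $\exp(r/Ck)$.}

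No assumption is made on the number of roots of the Drinfeld polynomials, on their multiplicities, or on the relative position of roots at different nodes. Thus long strings, which are already seen by the subalgebras of rank one, are the only possible cause of missing components in the bulk of the polytope. In particular, the proportion of the dominant weights below $\lambda$ that occur in $L(\pi)$ tends to one as $k/|\lambda|\to0$. The modules studied in \cite{C1} are at the opposite extreme, and they show that the width $Ck$ cannot be replaced by $o(k)$.

A second result (Theorem \ref{walls}) reaches the walls of the dominant chamber, at the price of a larger invariant. Let $\ell=\ell(\pi)$ be the length of the longest increasing chain of fundamental factors of $\pi$ in which consecutive terms have a reducible tensor product. Then: \emph{a dominant weight $\lambda-\sum b_i\alpha_i$ occurs in $L(\pi)$ whenever each integer $b_i$ is either zero or at least $C\ell$.} This gives a non-vanishing criterion for the fermionic formula. It also shows that, in each of the categories $\mathcal C_\ell$ of Hernandez and Leclerc, all but finitely many simple objects with highest weight in $Q$ have a non-zero $\bu_q(\g)$-invariant vector.

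These results are not an exact branching rule. We do not describe the boundary layer, the constant $C$ that comes out of the proof is large, and we do not know whether $\ell$ can be replaced by $k$ in the second result.

As in \cite{C1}, one half of the proof takes place in the limit $q\to1$ and the other half in the quantum algebra. In Section 2 we regard the dual of a highest weight module for the current algebra as a space of functions on the arc group, a point of view found in \cite{BF}, \cite{FKM}. Using Wronskians, we construct functions whose product with any non-zero covariant contains covariants of all nearby types, and we show that their presence can be detected in rank one. In Section 3 we show that a string of length $k$ is the only obstacle, up to a constant, to cutting $L(\pi)$ into a tensor product after tensoring it with a small module. Alon's theorem on splitting necklaces \cite{A} tells us where to cut. We also use Moura's observation \cite{Mo} on classical limits of submodules of tensor products. The reduction to the vertices of $\cP(\lambda)$ by means of Levi subalgebras is modelled on \cite{CKM}, and the use of PRV components to fill a polytope appears, for tensor powers of a $\g$-module, in \cite{Kav}. Section 4 contains the applications.

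\section{The classical case}

This section concerns modules for the current algebra of $\g$. What we need from it later is Lemma \ref{absorb} and Theorem \ref{classical}.

Let $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a complex simple Lie algebra of rank $n$ and put $I=\{1,\dots,n\}$. Let $x_i^\pm,h_i$ ($i\in I$) be Chevalley generators, $\alpha_i$ the simple roots, $\omega_i$ the fundamental weights and $W$ the Weyl group. We write $P$, $P^+$ and $Q$ for the weight lattice, the set of dominant integral weights and the root lattice, and we fix a $W$-invariant Euclidean norm on $P\otimes\br$. Let $V(\lambda)$ be the irreducible $\g$-module with highest weight vector $v_\lambda$. For a finite-dimensional $\g$-module $M$, let $m_\mu(M)$ be the multiplicity of $V(\mu)$ in $M$.

\emph{In this paper a constant is a positive number that depends only on $\g$, and $O(x)$ denotes a number or a vector whose norm is at most a constant times $x$.}

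We shall use the PRV theorem, \cite{PRV}, \cite{Ku}, \cite{Ma}, in the following form: if $\mu_s\in P^+$ and $w_s\in W$, then the dominant conjugate of $\sum_sw_s\mu_s$ is the highest weight of a component of $\bigotimes_sV(\mu_s)$.

Let $G$ be the simply connected group with Lie algebra $\g$, and let $B$ and $N^-$ be the subgroups corresponding to $\mathfrak h\oplus\mathfrak n^+$ and $\mathfrak n^-$. Put $\cG=G(\bc[[z]])$. The ring $\cO$ of regular functions on $\cG$ is the union of the coordinate rings of the connected groups $G(\bc[z]/z^N)$, so it is an integral domain. We let $\cG$ act on $\cO$ by left translation. For $\lambda\in P^+$, set
\[
\cO_\lambda=\{F\in\cO:\ F(xb)=\lambda(b(0))F(x)\ \text{ for all }x\in\cG,\ b\in B(\bc[[z]])\}.
\]
If $\cF$ and $\cF'$ are subspaces of $\cO$, then $\cF\cF'$ denotes the span of the products of their elements.

For a $G$-stable subspace $\cF\subset\cO$, let $S(\cF)$ be the set of $\mu\in P^+$ such that $V(\mu)^*$ occurs in $\cF$. Equivalently, there is a non-zero $G$-equivariant map $\cG\to V(\mu)$ whose coordinates lie in $\cF$. A product of highest weight vectors in $\cO$ is a non-zero highest weight vector. Hence
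\begin{equation}\label{add}
S(\cF)+S(\cF')\subset S(\cF\cF').
\end{equation}
More precisely, if $\mu'\in S(\cF')$, then the multiplicity of $V(\mu+\mu')^*$ in $\cF\cF'$ is at least that of $V(\mu)^*$ in $\cF$.

\begin{defn}
A \emph{highest weight module} of weight $\lambda$ is a finite-dimensional $\g[z]$-module $M$ generated by a vector $v\ne0$ with
\[
\mathfrak n^+[z].v=0,\qquad (h\otimes z^r).v=\delta_{r,0}\lambda(h)v\quad(h\in\mathfrak h,\ r\ge0).
\]
The group $\cG$ acts on $M$, and we let $\cF(M)\subset\cO_\lambda$ be the space of the functions $x\mapsto\langle f,x.v\rangle$, $f\in M^*$.
\end{defn}

Since $v$ generates $M$, we have $\cF(M)\cong M^*$. So $S(\cF(M))$ is the set of $\mu$ with $m_\mu(M)\ne0$. The smallest highest weight module is $V(\lambda)$, with $z\g[z]$ acting as zero. The largest is the local Weyl module $W(\lambda)$ of \cite{CP3}.

\begin{lem}\label{weyl}
We have $\cF(W(\lambda))=\cO_\lambda$.
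\end{lem}

\begin{proof}
The right translates of a non-zero $F\in\cO_\lambda$ span a highest weight module $M$ generated by $F$. Taking $f$ to be evaluation at the identity, we see that $F\in\cF(M)\subset\cF(W(\lambda))$.
\end{proof}

Fix $j\in I$ and put $D=D_j=\dim V(\omega_j)$. For $x\in\cG$, set
\[
\xi(z)=x.v_{\omega_j}\in V(\omega_j)[[z]],\qquad w_j(z)=\det\big(\xi,\xi',\dots,\xi^{(D-1)}\big).
\]
For $0\le r<D$, let $p_r(x)\in V(\omega_j)$ be the coefficient of $z^r$ in
\[
w_j(0)^D\,\big(w_j(z)/w_j(0)\big)^{-1/D}\,\xi(z).
\]
The factor $w_j(0)^D$ clears all denominators, so $p_r$ is a regular $G$-equivariant map. Replacing $x$ by $xb$ multiplies $\xi$ by the power series $\omega_j(b)$, and $w_j$ by its $D$th power. It follows that the coordinates of $p_r$ lie in $\cO_{(D^2+1)\omega_j}$.

If $w_j(0)\ne0$, then $p_0(x),\dots,p_{D-1}(x)$ is a basis of $V(\omega_j)$, because it is related to the derivatives of $\xi$ at $0$ by an invertible triangular matrix. The function $w_j(0)$ on $\cG$ is not zero. Indeed, $G$ is generated by unipotent one-parameter subgroups, so there is a polynomial curve $g(t)$ in $G$ for which the vectors $g(t).v_{\omega_j}$ span $V(\omega_j)$. Their Wronskian is non-zero at some point, and we can expand $g(t)$ at that point.

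\begin{defn}
Put $e_j=D(D^2+1)$. Let $T_j\subset\cO_{e_j\omega_j}$ be the span of the coordinates of the maps $p_{r_1}\otimes\cdots\otimes p_{r_D}$, where $0\le r_1,\dots,r_D<D$.
\end{defn}

The space $T_j$ is $G$-stable. We have
\begin{equation}\label{adj}
V(\omega_j)^{\otimes D}\supset V(\omega_j)\otimes V(\omega_j)^*\supset\bc\oplus\g,
\end{equation}
and in particular $e_j\omega_j\in Q$.

\begin{lem}\label{absorb}
There is a constant $C_0$ with the following property. Let $\cF\subset\cO$ be $G$-stable, let $\nu\in S(\cF)$ and let $j_1,\dots,j_u\in I$. Then $S(\cF T_{j_1}\cdots T_{j_u})$ contains every $\mu\in P^+\cap(\nu+Q)$ such that $|\mu-\nu|\le u/C_0$.
\end{lem}

\begin{proof}
Let $\eta\in P^+\cap Q$ be the dominant conjugate of $\mu-\nu$, and put $X=\bigotimes_aV(\omega_{j_a})^{\otimes D_{j_a}}$. The monoid $P^+\cap Q$ is finitely generated, each generator is the highest weight of a component of some tensor power of $\g$, and $\eta$ is a sum of $O(|\eta|)$ generators. So, by \eqref{adj}, $V(\eta)$ occurs in $X$ if $C_0$ is large enough. By the PRV theorem it also occurs in $V(\mu)\otimes V(\nu)^*$. Hence there is a non-zero $G$-map $\theta:V(\nu)\otimes X\to V(\mu)$. The vectors $a\in V(\nu)$ with $\theta(a\otimes X)=0$ form a proper submodule, which is therefore zero.

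Let $\phi:\cG\to V(\nu)$ be a non-zero equivariant map with coordinates in $\cF$. Since $\cO$ is a domain, there is a point $x$ at which $\phi$ and all the $w_j(0)$ are non-zero. The values at $x$ of the tensor products $p$ of the maps $p_r$ form a basis of $X$. Thus one of the equivariant maps $\theta(\phi\otimes p)$ is non-zero at $x$, and its coordinates lie in $\cF T_{j_1}\cdots T_{j_u}$.
\end{proof}

For $\varphi\in\bc[N^-]$ and $r\ge0$, let $\varphi^{[r]}$ be the function on $N^-(\bc[[z]])$ that sends $x$ to the coefficient of $z^r$ in $\varphi(x)$. We put $\varphi^{[r]}=0$ for $r<0$. Let $y_j(x)$, for $x\in N^-$, be the coefficient of $x_j^-.v_{\omega_j}$ in $x.v_{\omega_j}$. Finally, let $\res$ denote restriction of functions to $N^-(\bc[[z]])$. It is injective on each $\cO_\lambda$, because $N^-B$ is open in $G$. The next theorem says that a condition in rank one forces $\cF(M)$ to contain a large power of $T_j$.

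\begin{thm}\label{classical}
There are integer constants $c$ and $C_1$ with the following property. Let $M$ be a highest weight module of weight $\lambda$, and suppose that $\res\cF(M)$ contains all polynomials of degree at most $d$ in $y_j^{[0]},\dots,y_j^{[c-1]}$. Then, for every integer $0\le u\le d/C_1$, the weight $\gamma=\lambda-ue_j\omega_j$ is dominant and
\[
\cF(V(\gamma))\,T_j^u\subset\cF(M).
\]
\end{thm}

We prepare the proof with two lemmas. Identify $N^-$ with the open cell in $G/B$, so that $\g$ acts on $\bc[N^-]$ by derivations. For $X\in\g$ and $s\ge1$, translation by $\exp(X\otimes z^s)$ does not change $x(0)$. Hence $X\otimes z^s$ acts on $\res\cO_\lambda$, for every $\lambda$, as the derivation
\[
\partial_{X,s}:\ \varphi^{[r]}\mapsto(X.\varphi)^{[r-s]}.
\]
Call a space of functions on $N^-(\bc[[z]])$ \emph{stable} if it is preserved by all the $\partial_{X,s}$ with $s\ge1$. For instance, $\res\cF(M)$ is stable. For a subspace $\Phi\subset\bc[N^-]$, let $\Phi(a,d)$ be the space of polynomials of degree at most $d$ in the functions $\varphi^{[r]}$ with $\varphi\in\Phi$ and $r\le a$.

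\begin{lem}\label{jets}
Let $\Phi$ be a finite-dimensional subspace of $\bu(\g).y_j$ and let $a\ge0$. There is an integer $c$ such that, for all $d$, a stable space that contains $(\bc y_j)(c-1,d)$ also contains $\Phi(a,d)$.
\end{lem}

\begin{proof}
The assertion is clear for $\Phi=\bc y_j$ and it passes to subspaces. So we may assume it for $\Phi$ and all $a$, and prove it for $\Phi+\bc X.\varphi$, where $\varphi\in\Phi$ and $X\in\g$.

Take the integer $c$ that belongs to $\Phi$ and $2a+1$. The stable space then contains $F\cdot(\varphi^{[2a+1]})^b$ for all $0\le b\le d$ and $F\in\Phi(a,d-b)$. For $0\le r\le a$, the derivation $\partial_{X,2a+1-r}$ sends $\varphi^{[2a+1]}$ to $(X.\varphi)^{[r]}$, and it kills $\psi^{[r']}$ for all $\psi$ and all $r'\le a$. Applying $b$ of these derivations, we obtain
\[
b!\,F\cdot(X.\varphi)^{[r_1]}\cdots(X.\varphi)^{[r_b]}
\]
for arbitrary $r_1,\dots,r_b\le a$. These elements span $(\Phi+\bc X.\varphi)(a,d)$.
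\end{proof}

\begin{lem}\label{coords}
For $f\in V(\omega_j)^*$, the function $\hat f(x)=\langle f,x.v_{\omega_j}\rangle$ on $N^-$ lies in the subalgebra $R$ generated by $\bu(\g).y_j$.
\end{lem}

\begin{proof}
Let $f_0$ be the lowest weight vector of $V(\omega_j)^*$ with $\langle f_0,v_{\omega_j}\rangle=1$. As a rational function on $G/B$, $\hat f$ is the quotient of the sections $f$ and $f_0$. Therefore
\[
\widehat{x_i^+.f}=x_i^+.\hat f+\hat f\cdot\widehat{x_i^+.f_0},
\]
and $\widehat{x_i^+.f_0}$ is a scalar multiple of $y_j$. Since $R$ is $\g$-stable, $\hat f_0=1$ and $V(\omega_j)^*=\bu(\mathfrak n^+).f_0$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
The elements of $\res T_j$ are polynomials in the functions $\hat f^{[r]}$. By Lemma \ref{coords} we can choose a finite-dimensional $\Phi\subset\bu(\g).y_j$ and integers $a$ and $C_1\ge e_j$ such that $\res T_j\subset\Phi(a,C_1)$. Take $c$ from Lemma \ref{jets}, and enlarge $c$ and $C_1$ so that they serve for all $j$.

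Since $(y_j^{[0]})^d\in\res\cF(M)$, the weight $\lambda-d\alpha_j$ occurs in $M$. So $d\le\lambda(h_j)$, and $\gamma$ is dominant. Let $\Delta_\gamma\in\cF(V(\gamma))$ be the element with $\res\Delta_\gamma=1$. For $F\in T_j^u$ we have $\Delta_\gamma F\in\cO_\lambda$ and
\[
\res(\Delta_\gamma F)=\res F\in\Phi(a,d)\subset\res\cF(M).
\]
Hence $\Delta_\gamma T_j^u\subset\cF(M)$. The spaces $T_j^u$ and $\cF(M)$ are $G$-stable, and the $G$-translates of $\Delta_\gamma$ span $\cF(V(\gamma))$. This proves the theorem.
\end{proof}

\section{The quantum case}

Let $q$ be an indeterminate and let $\bu_q$ be the quantum loop algebra of $\g$ over an algebraic closure of $\bc(q)$. We put $q_i=q^{d_i}$, where the $d_i\in\{1,2,3\}$ are the coprime integers that symmetrize the Cartan matrix $(a_{ij})$. All modules are finite-dimensional and of type 1.

We write an $n$-tuple of Drinfeld polynomials as a monomial $\pi$ in variables $Y_{i,a}$, where $Y_{i,a}$ stands for a factor $1-au$ of the $i$th polynomial. The \emph{factors} of $\pi$ are these variables, counted with multiplicity, and $\deg\pi$ is their number. The irreducible module $L(\pi)$ has highest weight $\wt\pi$, where $\wt Y_{i,a}=\omega_i$. Let $m_\mu(\pi)$ be the multiplicity in $L(\pi)$ of the irreducible $\bu_q(\g)$-module with highest weight $\mu$, and put
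\[
S(\pi)=\{\mu\in P^+:\ m_\mu(\pi)\ne0\}.
\]
A \emph{string} of length $k$ is a monomial $Y_{i,a}Y_{i,aq_i^2}\cdots Y_{i,aq_i^{2k-2}}$. For $J\subset I$, let $\pi_J$ be the product of the factors $Y_{j,a}$ of $\pi$ with $j\in J$.

There is an integer constant $\kappa$ such that $L(Y_{i,a})\otimes L(Y_{j,b})$ is irreducible unless $b/a=q^{\pm r}$ with $1\le r\le\kappa$; see \cite{FM}, \cite{C2}. If it is reducible, we call the two variables \emph{linked}, and we write $Y_{i,a}\prec Y_{j,b}$ when the sign is $+$. A list $Y_1,\dots,Y_N$ of the factors of $\pi$ is \emph{admissible} if $Y_s\prec Y_t$ implies $s<t$. The next proposition collects known facts.

\begin{prop}\label{known}\hfill
\begin{enumerate}
\item[(i)] If $Y_1,\dots,Y_N$ is an admissible list for $\pi$, then the tensor product of the highest weight vectors generates a copy of $L(\pi)$ in $L(Y_1)\otimes\cdots\otimes L(Y_N)$.
\item[(ii)] If no factor of $\pi$ is linked to a factor of $\pi'$, then $L(\pi)\otimes L(\pi')\cong L(\pi\pi')$.
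\item[(iii)] Let $J\subset I$ and $\lambda=\wt\pi$. The sum of the weight spaces $L(\pi)_{\lambda-\beta}$, for $\beta\in\sum_{j\in J}\bz_{\ge0}\alpha_j$, is the irreducible module $L(\pi_J)$ for the quantum loop algebra of $\g_J$. For these $\beta$, the number $m_{\lambda-\beta}(\pi)$ equals the corresponding multiplicity in $L(\pi_J)$.
\item[(iv)] Let $\g=\mathfrak{sl}_2$. Then $Y_a\prec Y_b$ if and only if $b=aq^2$, and $L(\pi)$ is a tensor product of modules attached to strings whose product is $\pi$. If $\sigma$ is a string whose first factor is $Y_a$, then $L(\sigma Y_a^{-1})$ is a composition factor of $L(\sigma)\otimes L(Y_{aq^{-2}})$.
\end{enumerate}
\end{prop}

Part (i) is the dual form of the cyclicity theorem of \cite{K}, \cite{VV}, \cite{C2}; we choose the coproduct so that it holds in this order. (Two admissible lists differ by exchanges of adjacent unlinked factors, and these exchanges give isomorphic modules.) Part (ii) is a standard consequence of the same theorem. For (iii) see \cite{CP2}, and for (iv) see \cite{CP1}.

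\begin{defn}
Let $k(\pi)$ be the largest length of a string that divides $\pi$. Let $\ell(\pi)$ be the largest $\ell$ for which $\pi$ has factors $Y_1\prec Y_2\prec\cdots\prec Y_\ell$.
\end{defn}

Since $Y_{i,a}\prec Y_{i,aq_i^2}$, we have $k(\pi)\le\ell(\pi)$. We can now state our two main results.

\begin{thm}\label{main}
There is a constant $C$ such that the following holds for every $\pi\ne1$, with $\lambda=\wt\pi$ and $k=k(\pi)$.
\begin{enumerate}
\item[(i)] Every point of $\cP(\lambda)$ is at distance at most $Ck$ from $S(\pi)$.
\item[(ii)] If $\mu\in\cP(\lambda)\cap(\lambda+Q)$ is at distance $r\ge Ck$ from the boundary of $\cP(\lambda)$, then
\[
m_\mu(\pi)\ge\exp\Big(\frac r{Ck}\Big).
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{walls}
There is a constant $C$ such that the following holds for every $\pi\ne1$. If $\mu=\wt\pi-\sum_ib_i\alpha_i$ is dominant, and each integer $b_i$ is either zero or at least $C\ell(\pi)$, then $\mu\in S(\pi)$.
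\end{thm}

\begin{cor}
The proportion of the points of $\cP(\lambda)\cap(\lambda+Q)$ that do not lie in $S(\pi)$ is $O(k(\pi)/|\lambda|)$.
\end{cor}

\begin{proof}
The polytope $\cP(\lambda)$ has at most $2n$ facets and lies in the ball of radius $|\lambda|$ about $0$. So $O(k|\lambda|^{n-1})$ points of $\lambda+Q$ are within $Ck$ of its boundary. On the other hand, it contains $\sum_i\lambda(h_i)\cP(\omega_i)$, and hence a ball whose radius is a constant times $|\lambda|$.
\end{proof}

The proofs of the two theorems occupy the remainder of this section. By Proposition \ref{known}(ii), $L(\pi)$ is the tensor product of the modules that belong to the different cosets of $q^{\bz}$. Rescaling the parameters in one coset does not change the action of $\bu_q(\g)$. So we can move the cosets to widely separated parts of $q^\bz$ without changing $m_\mu(\pi)$, $k(\pi)$ or $\ell(\pi)$.

From now on all parameters lie in $q^\bz$. We write $Y_{i,p}$ for $Y_{i,q^p}$, and we call $i$ its \emph{node} and $p$ its \emph{exponent}. The \emph{standard list} of $\pi$ is ordered by exponent, and by node for equal exponents. It is admissible.

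Let $\ba=\bc[q,q^{-1}]$, and let $\bu_\ba$ be the integral form of $\bu_q$ with divided powers. The highest weight vector $v_\pi$ generates an $\ba$-lattice $L_\ba(\pi)=\bu_\ba.v_\pi$ in $L(\pi)$. Its specialization $\overline L(\pi)$ at $q=1$ is a module for $\g\otimes\bc[t,t^{-1}]$ with $m_\mu(\overline L(\pi))=m_\mu(\pi)$; see \cite{CP3}, \cite{C1}, \cite{Mo}. All the parameters specialize to $1$. Hence, if we put $z=t-1$, then $\overline L(\pi)$ is a highest weight module in the sense of Section 2. We set $\cF(\pi)=\cF(\overline L(\pi))$, so that $S(\cF(\pi))=S(\pi)$.

\begin{lem}\label{product}\hfill
\begin{enumerate}
\item[(i)] Cut an admissible list for $\pi$ into consecutive segments, with products $\pi_1,\dots,\pi_r$. Then $\cF(\pi_1)\cdots\cF(\pi_r)\subset\cF(\pi)$.
\item[(ii)] If no two factors of $\pi$ are linked, then $\cF(\pi)=\cO_{\wt\pi}$.
\end{enumerate}
\end{lem}

\begin{proof}
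The argument for (i) is that of \cite{Mo}. By Proposition \ref{known}(i), there is an embedding $L(\pi)\to\bigotimes_sL(\pi_s)$ with $v_\pi\mapsto\bigotimes_sv_{\pi_s}$. Since $\bu_\ba$ is a Hopf algebra, it maps $L_\ba(\pi)$ into $\bigotimes_sL_\ba(\pi_s)$. We obtain a homomorphism $\overline L(\pi)\to\bigotimes_s\overline L(\pi_s)$ that preserves the highest weight vectors. Pulling back linear forms gives (i).

In (ii), $L(\pi)$ is a tensor product of fundamental modules. Its dimension is therefore that of $W(\wt\pi)$, by \cite{BN}, \cite{FL}, \cite{Na1}. So $\overline L(\pi)\cong W(\wt\pi)$, and Lemma \ref{weyl} applies.
\end{proof}

A \emph{packet} in an admissible list is a segment that consists of $e_j$ pairwise unlinked factors with the same node $j$. Suppose that the list contains $u$ disjoint packets, with nodes $j_1,\dots,j_u$, and that the other factors have total weight $\gamma$. Then $\gamma\in\wt\pi+Q$, and Lemma \ref{product} gives
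\begin{equation}\label{packets}
\cF(V(\gamma))\,T_{j_1}\cdots T_{j_u}\subset\cF(\pi).
\end{equation}
We put $E=\sum_je_j$.

The inclusion \eqref{packets} is useful where the factors of $\pi$ have large multiplicities. Elsewhere we shall cut the module. Recall from \cite{FR} the Laurent monomials
\[
A_{i,r}=Y_{i,r-d_i}Y_{i,r+d_i}\prod_{a_{ji}=-1}Y_{j,r}^{-1}\prod_{a_{ji}=-2}Y_{j,r-1}^{-1}Y_{j,r+1}^{-1}\prod_{a_{ji}=-3}Y_{j,r-2}^{-1}Y_{j,r}^{-1}Y_{j,r+2}^{-1}.
\]
Suppose that $Y_{i,p}$ divides $\pi$ and that $Y_{i,p-2d_i}$ does not. We then say that
\[
\pi'=\pi\,Y_{i,p-2d_i}A_{i,p-d_i}^{-1}
\]
is obtained from $\pi$ by \emph{firing} $Y_{i,p}$. This replaces one factor $Y_{i,p}$ by at most three factors, with nodes different from $i$ and exponents in $[p-5,p-1]$. The operation is a variant of the operators of Nakajima's monomial crystal \cite{N3}.

\begin{lem}\label{fire}
The module $L(\pi')$ is a composition factor of $L(\pi)\otimes L(Y_{i,p-2d_i})$.
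\end{lem}

\begin{proof}
We use $q$-characters, \cite{FR}, \cite{FM}. The $A_{j,r}$ are algebraically independent, and the $q$-character of any $L(\sigma)$ is $\sigma$ times a polynomial in the $A_{j,r}^{-1}$. By Proposition \ref{known}(iii), the part of this polynomial that involves only the $A_{i,r}^{-1}$ is the corresponding polynomial for the rank one module $L(\sigma_{\{i\}})$.

In the $q$-character of the tensor product, keep only the monomials of the form $\pi Y_{i,p-2d_i}\prod_rA_{i,r}^{-c_r}$. It follows that the multiplicity of $L(\pi')$ can be computed in rank one. There $L(\pi_{\{i\}})$ is a tensor product of modules attached to strings, and by hypothesis one of these strings has first factor $Y_{i,p}$. Apply Proposition \ref{known}(iv) to that string, and use the fact that $L(\sigma\sigma')$ is always a composition factor of $L(\sigma)\otimes L(\sigma')$.
\end{proof}

\begin{lem}\label{cut}
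Let $k\ge1$ and put $b=\kappa(1+17n)k$. Suppose that $k(\pi)\le k$ and that $\pi$ has $N$ factors with exponent in $[p-b,p]$. Write $\pi=\pi_-\pi_+$, where $\pi_-$ contains the factors with exponent at most $p$. Then there exist a monomial $\sigma$ that differs from $\pi_-$ in $O(N)$ factors, and a tensor product $Z$ of $O(N)$ fundamental modules, such that $L(\sigma)\otimes L(\pi_+)$ is a composition factor of $L(\pi)\otimes Z$.
\end{lem}

\begin{proof}
We perform a sequence of firings. At each stage the current monomial is $\sigma\pi_+$, where $\sigma$ has all its exponents at most $p$ and agrees with $\pi$ in the exponents less than some $a\le p-\kappa$. At the start, $\sigma=\pi_-$ and $a=p-\kappa$.

A \emph{step} at the node $i$ is defined as follows. Since $k(\pi)\le k$, each residue class modulo $2d_i$ contains an integer $p^*$ with $a-2d_i(k+1)\le p^*<a$ such that $Y_{i,p^*}$ does not divide $\sigma$. Fire all the factors $Y_{i,r}$ with $r$ in this class and $p^*<r\le p$, in increasing order of $r$. Each of these firings is allowed, because they create no factors at the node $i$. When this has been done for every class, replace $a$ by $a-6k-11$.

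A \emph{round} consists of one step at each node. If the largest exponent in $\sigma$ exceeds $p-\kappa$ at the start of a round, then every factor with that exponent is fired during the round. Firing only creates smaller exponents. So after $\kappa$ rounds all exponents in $\sigma$ are at most $p-\kappa$, and $L(\sigma\pi_+)\cong L(\sigma)\otimes L(\pi_+)$ by Proposition \ref{known}(ii).

The final value of $a$ is $p-\kappa-n\kappa(6k+11)\ge p-b$. Hence all the factors fired or created have exponent in $[p-b,p]$. A step at most triples the number of factors in this interval, so there are at most $3^{n\kappa}N$ firings. Lemma \ref{fire} completes the proof.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{small}
If $k\ge1$ and $k(\pi)\le k$, then $S(\pi)$ contains a weight of norm $O(k)$.
\end{prop}

\begin{proof}
In the standard list of a monomial, group the copies of each variable into as many packets as possible, and call the remaining factors \emph{loose}. There are fewer than $E$ loose factors with any given exponent. Let $b$ be as in Lemma \ref{cut}, and let $K>E$ be a constant to be fixed below. Call $p\in\bz$ \emph{heavy} if $\pi$ has more than $K(b+1)$ factors with exponent in $[p-b,p]$, and \emph{light} otherwise. A \emph{bead} is a loose factor of $\pi$ with light exponent.

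We first choose the places at which to cut. Let $h$ be the Coxeter number of $\g$. Alon's theorem \cite{A} says the following. If a row of beads of $n$ colours contains a multiple of $h$ beads of each colour, then it can be cut in at most $n(h-1)$ places so that the pieces fall into $h$ groups with the same number of beads of each colour. We apply this to our beads, coloured by node, after ignoring fewer than $h$ beads of each colour. We then move each cut forward until it comes just after the last factor whose exponent is that of the preceding bead. This transfers $O(1)$ beads from one piece to another.

In this way we obtain light exponents $p_1<\cdots<p_r$, with $r\le n(h-1)$, and a factorization $\pi=\pi_0\cdots\pi_r$. Here $\pi_s$ contains the factors with exponent in $(p_s,p_{s+1}]$, where $p_0=-\infty$ and $p_{r+1}=\infty$. Let $\gamma_s$ be the total weight of the beads in $\pi_s$. The $h$ powers of a Coxeter element have sum zero on $P\otimes\br$. Assigning them to the $h$ groups, we find $w_s\in W$ such that
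\begin{equation}\label{balance}
\sum_sw_s\gamma_s=O(1).
\end{equation}

Apply Lemma \ref{cut} to $\pi$ at $p_1$, then to $\pi_1\cdots\pi_r$ at $p_2$, and so on. The $p_s$ are light, so $N=O(k)$ each time. We obtain monomials $\sigma_s$ that differ from $\pi_s$ in $O(k)$ factors, and a tensor product $Z$ of $O(k)$ fundamental modules, such that
\begin{equation}\label{inclusion}
L(\sigma_0)\otimes\cdots\otimes L(\sigma_r)\ \text{ embeds in }\ L(\pi)\otimes Z\ \text{ as a $\bu_q(\g)$-module}.
\end{equation}

We claim that $S(\sigma_s)$ contains a weight $\mu_s=\gamma_s+O(k)$. Let $u$ be the number of packets in $\pi_s$. Let $H$ be a maximal set of heavy integers in $(p_s,p_{s+1}]$ whose mutual distances exceed $b$. The intervals $[p-b,p]$, $p\in H$, are disjoint, and all but possibly the first lie in $(p_s,p_{s+1}]$. Each of them carries at least $(K-E)(b+1)/E$ packets. Hence
\[
(\#H-1)(b+1)\le\frac{Eu}{K-E}.
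\]
Every heavy integer in $(p_s,p_{s+1}]$ is within $b$ of $H$. So the number of loose factors of $\pi_s$ that are not beads is at most
\[
2E(b+1)\,\#H\le\frac{2E^2u}{K-E}+2E(b+1).
\]
Fix $K$ so large that $2E^2|\omega_i|/(K-E)\le1/C_0$ for all $i$. The total weight of these factors then has norm at most $u/C_0+O(k)$.

Adding or removing one factor changes the number of packets and the weight of the loose factors by $O(1)$. Therefore, if $\sigma_s$ has $u'$ packets and its loose factors have weight $\gamma'$, then
\[
|\gamma'-\gamma_s|\le u'/C_0+O(k).
\]
By \eqref{packets} and Lemma \ref{absorb}, $S(\sigma_s)$ contains every point of $P^+\cap(\gamma'+Q)$ within $u'/C_0$ of $\gamma'$. The segment from $\gamma'$ to $\gamma_s$ lies in the dominant chamber, and every point of the chamber is within $O(1)$ of $P^+\cap(\gamma'+Q)$. The claim follows.

Let $\nu$ be the dominant conjugate of $\sum_sw_s\mu_s$. By \eqref{balance}, $\nu=O(k)$. By the PRV theorem and \eqref{inclusion}, $\nu$ is the highest weight of a component of $L(\pi)\otimes Z$. So $\nu$ is the sum of some $\mu\in S(\pi)$ and a weight of $Z$, and hence $\mu=O(k)$.
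\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For $J\subset I$, let $\beta_J$ be the orthogonal projection onto the span of the $\alpha_j$, $j\in J$. If $\gamma$ is dominant, then $\beta_J(\gamma)$ is a non-negative combination of these roots. Let $\sigma$ be a divisor of $\pi$. Apply Proposition \ref{small} to each simple component of $\g_J$, and use Proposition \ref{known}(iii). We find that
\begin{equation}\label{vertex}
S(\sigma)\ \text{ contains a weight }\ \wt\sigma-\beta_J(\wt\sigma)+O(k).
\end{equation}

Now let $x=\lambda-\sum_ib_i\alpha_i\in\cP(\lambda)$, and let $Y_1,\dots,Y_N$ be the standard list of $\pi$. Let $\gamma(t)$, $0\le t\le N$, be the path from $0$ to $\lambda$ whose derivative on $(s-1,s)$ is $\wt Y_s$. Define a piecewise linear path $\beta(t)=\sum_ib_i(t)\alpha_i$ by
\[
\beta(0)=0,\qquad\beta'(t)=\beta_{J(t)}(\gamma'(t)),\qquad J(t)=\{i\in I:\ b_i(t)<b_i\}.
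\]
The functions $b_i(t)$ are non-decreasing and at most $b_i$, and the set $J(t)$ changes at most $n$ times.

If $j\in J(N)$, then $j\in J(t)$ for all $t$, and so $(\lambda-\beta(N))(h_j)=0$. The vector $\delta=\lambda-\beta(N)-x$ is a non-negative combination of the $\alpha_j$ with $j\in J(N)$, and for these $j$ we have $\delta(h_j)=-x(h_j)\le0$. Hence $|\delta|^2\le0$, that is, $x=\lambda-\beta(N)$.

Round the times at which $J(t)$ changes to integers. This cuts the standard list into at most $n+1$ segments, with products $\pi_s$, and gives subsets $J_s\subset I$ such that
\[
x=\sum_s\big(\wt\pi_s-\beta_{J_s}(\wt\pi_s)\big)+O(1).
\]
The assertion follows from \eqref{vertex}, Lemma \ref{product}(i) and \eqref{add}.
\end{proof}

To fill the gaps left by part (i), we use Theorem \ref{classical}.

\begin{prop}\label{reserve}
There is a constant $C_2$ such that the following holds when $\deg\pi=N$, $k\ge1$ and $k(\pi)\le k$.
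\begin{enumerate}
\item[(i)] There is a point $x_0=O(N)$ such that $S(\pi)$ contains every point of $\wt\pi+Q$ within $N/C_2-C_2k$ of $x_0$.
\item[(ii)] There is a weight $\nu$ with $m_\nu(\pi)\ge2^{\lfloor N/3nk\rfloor}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\lambda=\wt\pi$, choose $j$ with $\lambda(h_j)\ge N/n$, and let $\sigma=\pi_{\{j\}}$. We first work in rank one, with the module $L(\sigma)$.

Define the depth of a factor $Y_{j,p}$ to be the largest length of a string that divides $\sigma$ and ends with $Y_{j,p}$. It lies between $1$ and $k$. By Proposition \ref{known}(iv), the relation $\prec$ in rank one increases the depth by one. So any list ordered by depth is admissible, and factors of equal depth are unlinked. Divide the factors of each depth into groups of $c$ and a remainder, where $c$ is as in Theorem \ref{classical}. The number $d$ of groups is at least $N/nc-k$.

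By Lemma \ref{product}(ii), the space of functions attached to a group is $\cO_{c\omega}$, where $\omega$ is the fundamental weight of $SL_2$. Its restriction contains $1,y^{[0]},\dots,y^{[c-1]}$. Indeed, if $(\xi_1(z),\xi_2(z))$ is the first column of $x$, then $\xi_1(0)^c$ times the coefficient of $z^r$ in $\xi_2/\xi_1$ is regular for $r<c$. The restriction of the space attached to a remainder contains $1$. By Lemma \ref{product}(i), $\res\cF(\sigma)$ therefore contains all polynomials of degree at most $d$ in $y^{[0]},\dots,y^{[c-1]}$.

The natural map from $\overline L(\sigma)$ to $\bigoplus_a\overline L(\pi)_{\lambda-a\alpha_j}$ is onto by the PBW theorem, so it is an isomorphism by Proposition \ref{known}(iii). If $f\in\overline L(\pi)^*$ vanishes on all the other weight spaces, then $\langle f,x.v_\pi\rangle$, for $x\in N^-(\bc[[z]])$, depends only on the power series $y_j(x)$. Hence $\overline L(\pi)$ satisfies the hypothesis of Theorem \ref{classical}.

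Put $u=\lfloor d/C_1\rfloor$ and $\gamma=\lambda-ue_j\omega_j$. By that theorem and Lemma \ref{absorb}, $S(\pi)$ contains every dominant point of $\lambda+Q$ within $u/C_0$ of $\gamma$. Since $\gamma$ is dominant, the dominant part of this ball contains a ball whose radius is a constant times $u$. This proves (i).

For (ii), note that $L(\sigma)$ is, as a $\bu_{q_j}(\mathfrak{sl}_2)$-module, a tensor product of at least $N/nk$ non-trivial irreducible modules. In a tensor product of three such modules, the second highest component has multiplicity two. Group the factors in threes and apply Proposition \ref{known}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $N=\lfloor\epsilon r\rfloor$, where $\epsilon$ is a small constant. Since $r\le|\lambda|=O(\deg\pi)$, we can cut the standard list into three segments $\pi_1,\pi_2,\pi_3$ with $\deg\pi_1=\deg\pi_2=N$. Take $x_0$ from Proposition \ref{reserve}(i) applied to $\pi_1$, and $\nu$ from Proposition \ref{reserve}(ii) applied to $\pi_2$. Put $x=\mu-x_0-\nu$.

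Both $x$ and $x+\wt(\pi_1\pi_2)$ are within $O(N)$ of $\mu$. We fix $\epsilon$ so small that they are within $r$ of $\mu$, and hence lie in $\cP(\lambda)$. Then $x$ is dominant and $\wt\pi_3-x$ is a non-negative combination of simple roots, so $x\in\cP(\wt\pi_3)$. By part (i) there is $\mu_3\in S(\pi_3)$ with $\mu_3=x+O(k)$.

The weight $\mu_1=\mu-\nu-\mu_3$ lies in $\wt\pi_1+Q$ and is within $O(k)$ of $x_0$. If $r/k$ exceeds a suitable constant, it follows that $\mu_1\in S(\pi_1)$. By Lemma \ref{product}(i) and the remark after \eqref{add},
\[
m_\mu(\pi)\ge m_\nu(\pi_2)\ge2^{\lfloor N/3nk\rfloor}.
\]
For a large enough constant $C$, this is at least $\exp(r/Ck)$ whenever $r\ge Ck$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}]
By Proposition \ref{known}(iii), two factors that are unlinked for $\g$ are unlinked for $\g_J$, so $\ell(\pi_J)\le\ell(\pi)$. Passing to the connected components of $J=\{i:b_i\ne0\}$, we may therefore assume that $b_i\ge C\ell$ for all $i$, where $\ell=\ell(\pi)$.

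Define the height of a factor to be the largest length of a $\prec$-chain of factors that ends with it. Order the factors by height, and by node for equal heights. This list is admissible, and factors of equal height are unlinked.

Let $K$ be an integer constant. Let $\pi_1$ be the product of the first $K\ell$ factors, and let $\pi_2$ be the product of the others. If $C$ is large in terms of $K$, then $\pi$ does have this many factors, and $\mu\in\cP(\wt\pi_2)$. Since $k(\pi_2)\le\ell$, Theorem \ref{main}(i) gives $\mu_2\in S(\pi_2)$ with $\mu_2=\mu+O(\ell)$.

There are at most $\ell$ heights. So all but at most $E\ell$ factors of $\pi_1$ can be grouped into packets, and the number $u$ of packets is at least $(K-E)\ell/E$. Let $\gamma=O(\ell)$ be the weight of the other factors of $\pi_1$. By \eqref{packets} and Lemma \ref{product}(i),
\[
\cF(\pi_2)\,\cF(V(\gamma))\,T_{j_1}\cdots T_{j_u}\subset\cF(\pi),
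\]
and $\mu_2+\gamma\in S(\cF(\pi_2)\cF(V(\gamma)))$ by \eqref{add}. The difference $\mu-\mu_2-\gamma$ lies in $Q$, and it is $O(\ell)$ with a constant that does not depend on $K$. Choose $K$ so that its norm is at most $u/C_0$. Then $\mu\in S(\pi)$ by Lemma \ref{absorb}.
\end{proof}

\section{The fermionic formula and other special cases}

We end by applying the theorems to three familiar classes of modules.

\medskip
\noindent\emph{Kirillov--Reshetikhin modules.} For every $\g$ there is a node $i$ such that, if $\pi$ is a string of length $k$ at $i$, then $S(\pi)$ consists of multiples of $\omega_i$. In fact $S(\pi)=\{k\omega_i\}$ if $\alpha_i$ has coefficient one in the highest root, and in types $E_8$, $F_4$ and $G_2$ one can take $\omega_i$ to be the highest root, \cite{C1}. Now $\cP(k\omega_i)=k\cP(\omega_i)$ contains a ball that misses $S(\pi)$ and whose radius is a constant times $k$. So, for each $\g$, neither part of Theorem \ref{main} holds with $o(k)$ in place of $Ck$. Since $\ell(\pi)=k$ here, the order of the bound in Theorem \ref{walls} cannot be improved either.

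\medskip
\noindent\emph{The fermionic formula.} Take strings of lengths $k_1,\dots,k_N$ at nodes $i_1,\dots,i_N$, with parameters in distinct cosets of $q^\bz$. The tensor product of the corresponding modules is irreducible, and its monomial $\pi$ has $\ell(\pi)=\max_ak_a$. By \cite{N1}, \cite{H}, \cite{DK}, the multiplicities $m_\mu(\pi)$ are given by the fermionic formula of \cite{KR}. Theorem \ref{walls} shows that this formula does not vanish at a dominant weight
\[
\mu=\sum_ak_a\omega_{i_a}-\sum_ib_i\alpha_i
\]
if every non-zero $b_i$ is at least $C\max_ak_a$. The bound does not depend on $N$.

\medskip
\noindent\emph{The categories of Hernandez and Leclerc.} Consider the monomials $\pi$ whose exponents lie in a fixed finite interval. These include the monomials of all the simple objects in any one of the categories $\mathcal C_\ell$ of \cite{HL}. The number $\ell(\pi)$ is bounded on this set. Let $\mu$ be the zero or minuscule weight in $\wt\pi+Q$. The entries of the inverse Cartan matrix are positive, so all the coefficients $b_i$ of $\wt\pi-\mu$ tend to infinity with $\deg\pi$. Hence $\mu\in S(\pi)$ for all but finitely many of these $\pi$. In particular, with finitely many exceptions, $L(\pi)$ has a non-zero $\bu_q(\g)$-invariant vector if and only if $\wt\pi\in Q$.

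\end{document}
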